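\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{corollaryL}[theoremL]{Corollary}
\newtheorem{problemL}[theoremL]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\KKK}{\mathrm{K3}}
\DeclareMathOperator{\Pic}{Pic}
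\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title{Uniruled moduli spaces of hyperkähler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Gritsenko--Hulek--Sankaran and Barros--Beri--Brakkee--Flapan, all but nineteen of the moduli spaces of polarized hyperkähler fourfolds of $\KKK^{[2]}$-type are known to have non-negative Kodaira dimension. We prove that the nineteen remaining spaces are uniruled. The proof restricts pluricanonical forms to special subvarieties of codimension $2$, which are swept out by pencils of K3 surfaces on Fano threefolds of genus $12$.
\end{abstract}

\maketitle

\section{Introduction}

Mukai's projective models show that the moduli space of polarized K3 surfaces is unirational in many small degrees, whereas Gritsenko, Hulek and Sankaran proved that it is of general type in large degree \cite{GHS07}. The same change of behaviour occurs for hyperkähler manifolds of higher dimension, and it is a basic problem to find where it takes place. The answer decides which polarizations can possibly admit an explicit unirational locally complete family.

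In this paper we solve this problem for fourfolds of $\KKK^{[2]}$-type, by determining exactly which moduli spaces are uniruled. Let $\cM_{2d}^{(\gamma)}$ be the moduli space of such fourfolds with a primitive polarization of square $2d$ and divisibility $\gamma$. It is non-empty when $\gamma=1$, or when $\gamma=2$ and $d\equiv 3\pmod 4$, and it is then irreducible of dimension $20$ (see \cite{Deb}). The pair $(d,\gamma)$ is determined by the discriminant
\[
\Delta=4d/\gamma^2
\]
of the primitive cohomology lattice, which can be any positive integer congruent to $0$ or $3$ modulo~$4$.

\begin{theoremL}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\cM_{2d}^{(\gamma)}$ is uniruled;
\item $\cM_{2d}^{(\gamma)}$ has Kodaira dimension $-\infty$;
\item $\Delta\le 35$ or $\Delta\in\{40,43\}$.
\end{enumerate}
Thus the uniruled spaces are $\cM_{2d}^{(1)}$ for $2d=2,4,\dots,16$ and $20$, and $\cM_{2d}^{(2)}$ for $2d=6,14,\dots,70$ and $86$.
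\end{theoremL}

The moduli space of manifolds of $\KKK^{[d+1]}$-type with a polarization of square $2$ and divisibility $\gamma$ is birational to $\cM_{2d}^{(\gamma)}$ (\cite{Apo}; see also \cite{Deb}). We therefore get an answer for square $2$ in every dimension.

\begin{corollaryL}
Let $n\ge2$. The moduli space of polarized manifolds of $\KKK^{[n]}$-type of square~$2$ and divisibility $1$ is uniruled if and only if $n\le 9$ or $n=11$. In divisibility $2$, where $n$ is a multiple of $4$, it is uniruled if and only if $n\le 36$ or $n=44$.
\end{corollaryL}

The geometric input for all the new cases is a single statement, which concerns an $18$-dimensional modular variety. The terminology is recalled in Section~\ref{sec:slopes}.

\begin{theoremL}\label{thm:T}
Let $T$ be the even lattice of signature $(2,18)$ whose discriminant group is cyclic of order $125$. If a nonzero modular form of weight $w$ for $T$ vanishes to order at least $\rho$ on the mirror of every root, then $w\ge 22\rho$.
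\end{theoremL}

\bigskip

We now describe what was known. The implication $(2)\Rightarrow(3)$ in Theorem~\ref{thm:main} is not ours. The space $\cM_{2d}^{(1)}$ is of general type for $d\ge12$ and has non-negative Kodaira dimension for $d=9,11$ \cite[Theorem~4.1]{GHS10}, and $\cM_{8t-2}^{(2)}$ is of general type for $t=10$ and $t\ge12$ \cite[Theorem~1.1]{BBBF} (see also \cite{GHS13}). In the other direction, unirational families were constructed for $\Delta=3$ \cite{BD}, $\Delta=4$ \cite{OG}, $\Delta=11$ \cite{DV} and $\Delta=19$ \cite{IR}.

Uniruledness can also be proved without a projective model. Gritsenko and Hulek did so with reflective modular forms \cite{GH}. Peterson \cite{Pet} showed that the degree of the canonical class of the moduli space of K3 surfaces can be read from an Eisenstein series, and this was made into a general criterion in \cite[Proposition~1.2]{BBFW} and \cite{Bar}. For our lattices that test asks, up to a small error, that $83/\sqrt\Delta>20$. It covers $\Delta\le16$, and we claim no novelty in that range. The new cases of Theorem~\ref{thm:main} are
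\[
\Delta\in\{20,23,24,27,28,31,32,35,40,43\}.
\]

We reach them by combining the Eisenstein degree formula with the quasi-pullback of modular forms \cite{BKPS,GHS07}. Two further ideas are borrowed. Test curves lying in a special divisor are used to bound slopes on the moduli space of curves \cite{HM,FP} (see \cite{BHK} for slopes in the case of cubic fourfolds), and the singular fibres of a family of K3 surfaces are compared with weights of modular forms in \cite{BKPS,MP}.

Our argument produces no parametrization, so it leaves the following question open.

\begin{problemL}
Decide which of the spaces in Theorem~\ref{thm:main} are rationally connected, and which are unirational.
\end{problemL}

\subsection*{Structure of the paper}
We work over $\bC$. To a lattice $L$ of signature $(2,n)$ we attach its \emph{slope} $s(L)$, the infimum of the ratios between the weight of a modular form and its order of vanishing on the mirrors. The modular variety is uniruled as soon as $s(L)>n$. We prove this inequality in three steps.

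\textbf{Step 1} (Section~\ref{sec:slopes}). Bound $s(L)$ from below in terms of the slopes of Heegner divisors.
\begin{itemize}
\item A form of small slope must vanish to high order on a Heegner divisor of large slope.
\item The total amount of vanishing is limited by the weight.
\end{itemize}

\textbf{Step 2} (Section~\ref{sec:T}). Prove Theorem~\ref{thm:T}, which says that $s(T)\ge22$.
\begin{itemize}
\item On an open set of periods, the very general K3 surface with transcendental lattice $T$ is a hyperplane section of a Fano threefold of genus $12$ through a rational curve of degree $9$.
\item A general pencil of such sections has Hodge degree $1$ and total Milnor number $44$.
\end{itemize}

\textbf{Step 3} (Section~\ref{sec:main}). Apply Step 1 twice, passing from $T$ to some lattices of signature $(2,19)$ and then to the lattices of Theorem~\ref{thm:main}.

\section{Slopes of orthogonal modular forms}\label{sec:slopes}

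Let $L$ be an even lattice of signature $(2,n)$ with $n\ge3$. We put $Q(x)=-(x,x)/2$, and we write $q\colon A_L\to\bQ/\bZ$ for the induced form on the discriminant group $A_L=L^\vee/L$. A \emph{root} is a vector $r\in L$ with $Q(r)=1$, and $r^\perp$ is its \emph{mirror}.

Fix a component $\Omega_L$ of
\[
\{[z]\in\bP(L\otimes\bC)\mid (z,z)=0,\ (z,\bar z)>0\},
\]
and let $\lambda$ be the tautological line bundle on it. Let $O^+(L)$ be the stabilizer of $\Omega_L$, and let $\widetilde O^+(L)$ be the subgroup acting trivially on $A_L$. A \emph{modular form of weight $w$ for $L$} is a holomorphic function on the punctured affine cone over $\Omega_L$ which is homogeneous of degree $-w$ and invariant under some subgroup of finite index in $O^+(L)$.

\subsection{First properties}

\begin{definition}
For a nonzero modular form $F$, let $w(F)$ be its weight and let $\rho(F)$ be the minimum of $\ord_{r^\perp}F$ over all roots $r$. The \emph{slope} of $L$ is
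\[
s(L)=\inf\{w(F)/\rho(F)\mid \rho(F)>0\}.
\]
\end{definition}

Replacing $F$ by the product of its translates under a set of coset representatives does not increase $w/\rho$. We may therefore restrict to forms invariant under all of $O^+(L)$.

The next lemma is a variant of the standard argument used in \cite{GH,Pet}.

\begin{lemma}\label{lem:uniruled}
If $s(L)>n$, then $X=\widetilde O^+(L)\backslash\Omega_L$ is uniruled.
\end{lemma}
\begin{proof}
Let $\widetilde X$ be a resolution of the Baily--Borel compactification of $X$. On it, $\lambda$ is a nef and big $\bQ$-line bundle. If $X$ is not uniruled, then $K_{\widetilde X}$ is pseudo-effective \cite{BDPP}, so $K_{\widetilde X}+\varepsilon\lambda$ is big for every rational $\varepsilon>0$. Choose a nonzero section of $k(K_{\widetilde X}+\varepsilon\lambda)$, with $k$ even and sufficiently divisible.

We restrict this section to the smooth locus of $X$, pull it back to $\Omega_L$, and extend it across the remaining subset of codimension at least $2$. Since $K_{\Omega_L}^{\otimes2}\cong\lambda^{\otimes 2n}$ equivariantly, we obtain a modular form $F$ of weight $k(n+\varepsilon)$. The reflection in a root belongs to $\widetilde O^+(L)$, so $\Omega_L\to X$ is ramified along every mirror and $\rho(F)\ge k$. Hence $s(L)\le n+\varepsilon$ for all $\varepsilon>0$.
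\end{proof}

For a primitive vector $v\in L^\vee$ with $Q(v)>0$, let $L_v=L\cap v^\perp$. This is an even lattice of signature $(2,n-1)$.

\begin{lemma}\label{lem:restrict}
Let $v\in L^\vee$ be primitive with $Q(v)=m>0$.
\begin{enumerate}
\item The orthogonal projection $x\mapsto\bar x$ maps $L^\vee$ onto $L_v^\vee$, and
\[
Q(\bar x)=Q(x)-\frac{(x,v)^2}{4m},\qquad |A_{L_v}|=2m\,|A_L|.
\]
\item If a prime $p$ does not divide $|A_L|$, then the $p$-part of $A_{L_v}$ is cyclic.
\item Every modular form $F\neq 0$ for $L$ with $\rho(F)>0$ satisfies
\[
w(F)+\ord_{v^\perp}F\ \ge\ s(L_v)\,\rho(F).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
As $L_v$ is primitive in $L$, the restriction map $L^\vee\to L_v^\vee$ is onto, with kernel $\bZ v$. This gives (1). In (2) the lattice $L\otimes\bZ_p$ is unimodular, so $L_v\otimes\bZ_p$ has the same discriminant group as its orthogonal complement, which has rank one.

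For (3), put $a=\ord_{v^\perp}F$ and consider the quasi-pullback
\[
F_v=\left.\frac{F(z)}{(v,z)^a}\right|_{v^\perp}.
\]
It is nonzero and invariant under a subgroup of finite index in the stabilizer of $v$, so it is a modular form of weight $w(F)+a$ for $L_v$. If $r$ is a root of $L_v$, then $r^\perp\ne v^\perp$, and $F$ is divisible by $(v,z)^a(r,z)^{\rho(F)}$. Hence $\rho(F_v)\ge\rho(F)$.
\end{proof}

\subsection{Degrees of Heegner divisors}
In the rest of this section we assume that
\begin{equation}\label{eq:star}
n\in\{19,20\},\text{ and $A_L$ is generated by at most two elements.}\tag{$\star$}
\end{equation}
By \cite[Corollary~1.13.5 and Theorem~1.14.2]{Nik}, the lattice $L$ then splits off two hyperbolic planes~$U$, and $O(L)\to O(A_L)$ is onto. The same holds for $O^+(L)$, since $-\mathrm{id}_U$ exchanges the two components of the period domain and acts trivially on $A_L$.

Let $\mu\in A_L$, and let $m>0$ be congruent to $q(\mu)$ modulo $\bZ$. Write $L=U\oplus L'$, let $u,u'$ be a hyperbolic basis of $U$, and lift $\mu$ to $\xi\in L'^\vee$. Then
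\begin{equation}\label{eq:v}
v=\xi+u+(Q(\xi)-m)\,u'
\end{equation}
is a primitive vector of $L^\vee$ of class $\mu$ with $Q(v)=m$. By Eichler's criterion (see \cite{GHS13}), its $O^+(L)$-orbit consists of all primitive $v'\in L^\vee$ with $Q(v')=m$ whose class lies in $O(A_L)\cdot\mu$. We denote by $\cD(m,\mu)$ the reduced divisor formed by the hyperplanes $v'^\perp$, and by $\nu(\mu)$ the cardinality of $O(A_L)\cdot\mu$.

Choose a neat subgroup $G$ of finite index in $\widetilde O^+(L)$. If a divisor $E$ on $\Omega_L$ is the preimage of an algebraic divisor on $G\backslash\Omega_L$, with closure $\overline E$ in the Baily--Borel compactification, we set
\[
\deg E=(\overline E\cdot\lambda^{n-1})/(\lambda^n).
\]
Effective divisors have non-negative degree, and the divisor of a $G$-invariant modular form of weight $w$ has degree $w$.

We use the theorem of Kudla \cite{Kud} and Bruinier--Kühn \cite{BKu} that the degrees of Heegner cycles are the Fourier coefficients of the Eisenstein series of weight $1+n/2$, together with the formula of Bruinier--Kuss \cite{BK} for these coefficients. Let $\cZ(m,\mu)$ be the sum of the hyperplanes $x^\perp$ over all $x\in\mu+L$ with $Q(x)=m$. Then
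\begin{equation}\label{eq:eisenstein}
\deg\cZ(m,\mu)=\frac{(2\pi)^{1+n/2}}{\Gamma(1+n/2)}\cdot\frac{m^{n/2}}{\sqrt{|A_L|}}\cdot\mathfrak S(m,\mu),
\end{equation}
where $\mathfrak S$ is the singular series, that is, the product of the local densities:
\[
\mathfrak S(m,\mu)=\sum_{c\ge1}c^{-n-2}\sum_{a\in(\bZ/c)^\times}\ \sum_{x\in L/cL}\exp\Big(2\pi i\,\frac{a\,(Q(\xi+x)-m)}{c}\Big).
\]

\begin{lemma}\label{lem:degree}
Put $c_{19}=105.8$ and $c_{20}=82.8$. Under the assumption \eqref{eq:star},
\[
\deg\cD(m,\mu)\ \ge\ \nu(\mu)\,\frac{c_n\,m^{n/2}}{\sqrt{|A_L|}}.
\]
\end{lemma}
\begin{proof}
The innermost sum in $\mathfrak S$ is a quadratic Gauss sum. The square of its modulus is at most
\[
c^{n+2}\cdot\#\{y\in L/cL\mid (y,L)\subset c\bZ\}=c^{n+2}\,|A_L[c]|\le c^{n+4}.
\]
Therefore $|\mathfrak S-1|\le\sum_{c\ge2}(c-1)c^{-19/2}<0.0015$.

Let $M$ be the right-hand side of \eqref{eq:eisenstein} without the factor $\mathfrak S$. The vectors in $\cZ(m,\mu)$ that are divisible by $j\ge2$ in $L^\vee$ come from at most $j^2$ cycles $\cZ(m/j^2,\mu')$. So the imprimitive vectors contribute at most $1.0015\,M\sum_{j\ge2}j^{2-n}<0.0001\,M$, and the primitive ones contribute at least $0.998\,M$.

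Summing over the orbit of $\mu$ counts each hyperplane of $\cD(m,\mu)$ twice. Hence $\deg\cD(m,\mu)\ge0.499\,\nu(\mu)M$. Finally,
\[
(2\pi)^{21/2}/\Gamma(21/2)=212.10\ldots\quad\text{and}\quad(2\pi)^{11}/10!=166.04\ldots,
\]
which gives the stated constants.
\end{proof}

\subsection{A recursive bound}

\begin{proposition}\label{prop:recursion}
Let $L$ satisfy \eqref{eq:star}. Let $v_1,\dots,v_k\in L^\vee$, with $k\ge0$, be primitive vectors of classes $\mu_i$, such that the numbers $m_i=Q(v_i)$ are positive, pairwise distinct and different from $1$. Let $b,\delta_i,\sigma_i$ be non-negative real numbers with
\[
b\le\frac{c_n}{\sqrt{|A_L|}},\qquad \delta_i\le\nu(\mu_i)\,\frac{c_n\,m_i^{n/2}}{\sqrt{|A_L|}},\qquad \sigma_i\le s(L_{v_i}).
\]
Then
\[
s(L)\ \ge\ \frac{b+\sum_i\delta_i\sigma_i}{1+\sum_i\delta_i}.
\]
\end{proposition}
\begin{proof}
Let $F$ be a nonzero $O^+(L)$-invariant modular form of weight $w$ with $\rho=\rho(F)>0$. It has the same order $a_i$ along all components of $\cD(m_i,\mu_i)$, and order at least $\rho$ along $\cD(1,0)$, which is a union of mirrors. No two of these divisors share a component. Lemma~\ref{lem:degree} and Lemma~\ref{lem:restrict}(3) give
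\[
w=\deg(\operatorname{div}F)\ \ge\ b\rho+\sum_i\delta_ia_i\ \ge\ b\rho+\sum_i\delta_i(\sigma_i\rho-w).
\]
Solving for $w/\rho$ proves the claim.
\end{proof}

For $k=0$ this is the Eisenstein criterion of \cite{Pet,BBFW,Bar}.

\section{Proof of Theorem~\ref{thm:T}}\label{sec:T}

There are two nondegenerate quadratic forms on $\bZ/125$, and their Gauss sums have opposite signs. By Milgram's formula and \cite[Corollary~1.13.3]{Nik}, there is thus at most one lattice $T$ as in Theorem~\ref{thm:T}. It is the orthogonal complement, in the K3 lattice, of a primitive copy of
\[
N=\bZ H\oplus\bZ\Gamma,\qquad H^2=22,\quad H\cdot\Gamma=9,\quad\Gamma^2=-2.
\]

\subsection{K3 surfaces of genus 12 with a rational curve of degree 9}
A \emph{prime Fano threefold of genus $12$} is a smooth projective threefold $V$ with $-K_V$ ample, $\Pic(V)=\bZ K_V$ and $(-K_V)^3=22$. It has $b_3(V)=0$, so $\chi_{\mathrm{top}}(V)=4$. We use two results about these threefolds.

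\begin{theorem}[{\cite{Bea}}]\label{thm:beauville}
Let $S\in|-K_V|$ be smooth. Every small deformation of the polarized K3 surface $(S,-K_V|_S)$ is an anticanonical divisor in a small deformation of $V$.
\end{theorem}

\begin{theorem}[{\cite[Section~2]{KP}}]\label{thm:link}
Let $W\subset\bP^4$ be a smooth quadric with hyperplane class $h$, let $Z\subset W$ be a smooth quadratically normal rational curve of degree $6$, and let $E\subset\Bl_ZW$ be the exceptional divisor. There is a birational map from $\Bl_ZW$ to a prime Fano threefold $V$ of genus~$12$, composed of a flop and the contraction of a divisor onto a conic. Under this map, $-K_V$ pulls back to $5h-2E$.
\end{theorem}

The next proposition would follow from Mukai's description of Brill--Noether general K3 surfaces of genus $12$, which is how such threefolds are obtained in \cite{ACM}. That description is listed among the open questions of \cite{BKM}, so we argue directly. Theorem~\ref{thm:link} was used to construct special K3 surfaces of genus $12$ in \cite{HS}.

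\begin{proposition}\label{prop:exist}
There is a non-empty open subset of $\Omega_T$, in the analytic topology, whose very general point is the period of a smooth anticanonical divisor $S$ in a prime Fano threefold $V$ of genus $12$, with $\Pic(S)=N$ and $H=-K_V|_S$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:beauville} and the local Torelli theorem, it suffices to find one smooth pair $(V,S)$ with $N$ primitively embedded in $\Pic(S)$ and $H=-K_V|_S$.

Consider the even lattice with basis $h,Z,\Gamma$ and Gram matrix
\[
\begin{pmatrix}6&6&7\\6&-2&13\\7&13&-2\end{pmatrix}.
\]
It has determinant $272$ and signature $(1,2)$, so it is the Picard lattice of a K3 surface $S$. The sublattice $N_0=\langle h,Z\rangle$ has determinant $-48$.

We claim that $|x\cdot h|\ge5$ for every nonzero class $x$ with $x^2\ge-2$. If $x\in N_0$, then $x\cdot h$ is a multiple of $6$. It is nonzero, because $h^\perp\cap N_0$ is spanned by $h-Z$, of square $-8$. If $x\notin N_0$, its component orthogonal to $N_0$ has square at most $-272/48=-17/3$. Its component in $N_0\otimes\bQ$ then has square at least $11/3$, and the Hodge index theorem gives $(x\cdot h)^2\ge22$.

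After changing the marking we may thus assume that $h$ is ample, and every curve on $S$ then has degree at least $5$. By \cite{SD}, the system $|h|$ embeds $S$ in $\bP^4$ as the intersection of a quadric $W$ and a cubic. The quadric is smooth, since otherwise it would contain a plane, which would cut a curve of degree $3$ on $S$.

The classes $Z$ and $C=2h-Z$ have square $-2$ and degree $6$, so they are represented by smooth rational curves. In particular $H^1(S,\cO_S(2h-Z))=0$, and $Z$ is quadratically normal. Since $h\cdot C=6$, both
\[
3h-Z=h+C\qquad\text{and}\qquad H:=5h-2Z=h+2C
\]
are ample on $S$.

Now apply Theorem~\ref{thm:link}. The strict transform of $S$ in $\Bl_ZW$ is an anticanonical divisor isomorphic to $S$, and $-K_{\Bl_ZW}$ restricts on it to the ample class $3h-Z$. So it contains no flopping curve, and it is therefore disjoint from all of them. We obtain a birational morphism from $S$ onto an anticanonical divisor $S'\subset V$, under which $-K_V$ pulls back to $H$. This morphism is finite because $H$ is ample.

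The pairs $(\Bl_ZW,S)$ and $(V,S')$ are crepant birational, so $(V,S')$ is plt and $S'$ is normal \cite[Proposition~5.51]{KM}. Hence $S\cong S'$. Finally, $H\cdot\Gamma=35-26=9$, and $H,C,\Gamma$ is a basis of $\Pic(S)$. So $\langle H,\Gamma\rangle$ is a primitive copy of $N$.
\end{proof}

\subsection{The pencil}
Let $S\subset V$ be as in Proposition~\ref{prop:exist}, with $\Pic(S)=N$. For $x=aH+b\Gamma$ we have
\[
(x\cdot H)^2-22x^2=125b^2,\qquad \big(x\cdot(H-\Gamma)\big)^2-2x^2=125(a+b)^2.
\]
The first identity shows that every curve on $S$ has $H$-degree at least $9$. The classes $\Gamma$ and $H-\Gamma$ have degrees $9$ and $13$ and squares $-2$ and $2$, so both are represented by integral curves. Thus $\Gamma$ is a smooth rational curve, and $|H-\Gamma|$ is base point free \cite{SD}. The second identity shows that no root is orthogonal to $H-\Gamma$, which is therefore ample.

Put $Y=\Bl_\Gamma V$. Then $S$ is an anticanonical divisor of $Y$, restriction identifies $\Pic(Y)$ with $N$, and $-K_Y|_S=H-\Gamma$.

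\begin{lemma}\label{lem:pencil}
A general pencil in $|-K_Y|$ has a smooth base curve. Blowing up this curve gives a fibration $f\colon\widetilde Y\to\bP^1$ with smooth total space, such that:
\begin{enumerate}
\item every fibre is a K3 surface with at most du Val singularities;
\item $f_*\omega_{\widetilde Y/\bP^1}\cong\cO_{\bP^1}(1)$;
\item the Milnor numbers of the singular points of all the fibres add up to $44$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $H^1(Y,\cO_Y)=0$, the system $|-K_Y|$ restricts onto $|H-\Gamma|$. It is therefore base point free and defines a morphism $\varphi\colon Y\to\bP^3$ of degree $2$. A divisor contracted by $\varphi$ would be disjoint from $S$, because $H-\Gamma$ is ample. This contradicts the injectivity of $\Pic(Y)\to\Pic(S)$.

The Stein factorization of $\varphi$ is thus a small resolution $Y\to\overline Y$, followed by a double cover $\overline Y\to\bP^3$ branched along a sextic surface $B$. The threefold $\overline Y$ is Gorenstein and terminal. Its singularities are therefore isolated, and a general hyperplane section through each of them is du Val \cite[Corollary~5.38]{KM}. In particular, $B$ has isolated singularities.

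Take a general pencil of planes in $\bP^3$. Its axis is transverse to $B$, so the base curve in $Y$ is smooth of genus $2$. Each plane of the pencil is transverse to $B$, or has a single ordinary tangency at a smooth point of $B$ and is transverse elsewhere, or is a general plane through one singular point $p$ of $B$. In the first two cases its preimage is smooth or has one node.

In the third case its preimage $\overline S\subset\overline Y$ is smooth away from $p$, by Bertini's theorem. Near $p$ the threefold $\overline Y$ has an equation $y^2=g(x_1,x_2,x_3)$ with $g\in(x_1,x_2,x_3)^2$. So the maximal ideal of $p$ is the integral closure of $(x_1,x_2,x_3)$, and the two ideals define the same divisor on a common log resolution. It follows that $(\overline Y,\overline S)$ has the same discrepancies as the pair given by a general hyperplane section through $p$. By inversion of adjunction \cite[Theorem~5.50]{KM}, it is plt. Its crepant pullback to $Y$ is plt as well, so the corresponding member of $|-K_Y|$ has du Val singularities. This proves (1).

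Statement (2) follows from $\omega_{\widetilde Y}\cong f^*\cO_{\bP^1}(-1)$. For (3), note that $\widetilde Y$ is obtained from $V$ by blowing up curves of genus $0$ and $2$, so $\chi_{\mathrm{top}}(\widetilde Y)=4+2-2=4$. A fibre of total Milnor number $j$ has Euler characteristic $24-j$. The sum of all Milnor numbers is therefore $2\cdot24-4=44$.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $F$ be a modular form as in the statement. We may assume that it is invariant under $O^+(T)$. By Proposition~\ref{prop:exist}, we can choose $S\subset V$ so that $F$ does not vanish at the period of $S$.

For every smooth $S_t\in|-K_Y|$, the orthogonal complement of $\Pic(Y)$ in $H^2(S_t,\bZ)$ is isometric to $T$. An isometry that takes the period into $\Omega_T$ is unique up to $O^+(T)$. So $F(\omega_t)$ is well defined for each nonzero holomorphic $2$-form $\omega_t$ on $S_t$, and $F(\omega_t)\,\omega_t^{\otimes w}$ does not depend on the choice of $\omega_t$.

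Take a pencil as in Lemma~\ref{lem:pencil} which has a member close to $S$. We obtain a nonzero holomorphic section $\psi$ of
\[
(f_*\omega_{\widetilde Y/\bP^1})^{\otimes w}\cong\cO_{\bP^1}(w)
\]
over the complement of the critical values of $f$.

Let $t$ be a local coordinate centred at a critical value, and let $\omega_t$ be a local generator of $f_*\omega_{\widetilde Y/\bP^1}$. After a finite base change the family admits a simultaneous resolution \cite[Theorem~4.28]{KM}. Hence $\omega_t$ converges to a point $\omega_0$ of the punctured cone over $\Omega_T$. The singular points of the central fibre give mutually orthogonal irreducible root systems $R_i\subset T\cap\omega_0^\perp$, spanned by their vanishing cycles. The rank of $R_i$ is the corresponding Milnor number.

Since $\widetilde Y$ is smooth, the monodromy around $t=0$ acts on $R_i$ as the Milnor monodromy of a du Val singularity. This is a Coxeter element, and its order is the Coxeter number $k_i$ of $R_i$. For $r\in R_i$, the period $(r,\omega_t)$ is therefore a single-valued holomorphic function of $t^{1/k_i}$ which tends to $0$. In particular, it is $O(|t|^{1/k_i})$.

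Near $\omega_0$, the function $F(z)$ is divisible by the product of the $(r,z)^\rho$ over the positive roots of all the $R_i$. As $R_i$ has $k_i\rk(R_i)/2$ positive roots,
\[
F(\omega_t)=O\big(|t|^{\frac\rho2\sum_i\rk R_i}\big).
\]
Thus $\psi$ extends to $\bP^1$, and by Lemma~\ref{lem:pencil}(3) it has at least $44\rho/2$ zeros. Hence $w\ge22\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to propagate the bound $s(T)\ge22$ upwards. All numerical entries in the tables below are rounded down.

\subsection{Lattices of signature \texorpdfstring{$(2,19)$}{(2,19)}}

\begin{proposition}\label{prop:19}
Let $M$ be an even lattice of signature $(2,19)$ such that $A_M$ is cyclic of order $2e$, with $e\in\{25,29,31,34,36\}$. If $e\in\{34,36\}$, assume moreover that $q$ takes the value $125/4e$. Then $s(M)\ge\sigma_e$, with $\sigma_e$ as in Table~\ref{tab:19}.
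\end{proposition}

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|ccccc|}
\hline
$e$ & $25$ & $29$ & $31$ & $34$ & $36$\\
\hline
$\nu$ & $2$ & $2$ & $2$ & $4$ & $4$\\
$b=105.8/\sqrt{2e}$ & $14.96$ & $13.89$ & $13.43$ & $12.83$ & $12.46$\\
$\delta=105.8\,\nu\,(125/4e)^{19/2}/\sqrt{2e}$ & $249$ & $56$ & $29$ & $23$ & $13$\\
\hline
$\sigma_e$ & $21.97$ & $21.85$ & $21.71$ & $21.61$ & $21.31$\\
\hline
\end{tabular}
\medskip
\caption{Slopes in dimension $19$}\label{tab:19}
\end{table}

\begin{proof}
We will find a primitive $v\in M^\vee$ with $Q(v)=125/4e$ and $M_v\cong T$, whose class $\mu$ satisfies $\nu(\mu)\ge\nu$. Proposition~\ref{prop:recursion} and Theorem~\ref{thm:T} then give
\[
s(M)\ \ge\ \frac{b+22\delta}{1+\delta}\ \ge\ \sigma_e.
\]
By \eqref{eq:v}, a vector $v$ with $Q(v)=125/4e$ exists in every class $\mu$ with $q(\mu)=125/4e$. Lemma~\ref{lem:restrict}(1) gives $|A_{M_v}|=125$, so $M_v\cong T$ as soon as this group is cyclic. For $e\ne25$ this is automatic, by Lemma~\ref{lem:restrict}(2).

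\emph{The case $e\in\{29,31\}$.} The four nondegenerate quadratic forms on $\bZ/2e$ have distinct signatures modulo $8$. By Milgram's formula, $A_M$ is therefore the discriminant form of $U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2e\rangle$, namely $q(x)=x^2/4e$. Since $125\equiv3^2\pmod{116}$ and $125\equiv1\pmod{124}$, the class $\mu$ exists, and $\mu\ne-\mu$.

\emph{The case $e\in\{34,36\}$.} The class $\mu$ exists by assumption. It generates $A_M$, because $125$ is prime to $2e$. Since $33^2\equiv1\pmod{136}$ and $17^2\equiv1\pmod{144}$, its orbit contains the four classes $\pm\mu,\pm33\mu$ if $e=34$, and $\pm\mu,\pm17\mu$ if $e=36$.

\emph{The case $e=25$.} Every nondegenerate form on $\bZ/25$ has signature $0$ modulo $8$. So the element of order $2$ in $A_M$ has $q=1/4$, as it does for $U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2\rangle$. The elements of order $5$ are isotropic. Any $\mu$ of order $10$ therefore has $q(\mu)\equiv5/4$ and $\mu\neq-\mu$.

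To see that $A_{M_v}$ is cyclic, write $M\otimes\bZ_5=M_0\oplus\bZ_5z$, with $M_0$ unimodular and $(z,z)\in25\bZ_5^\times$. Then $v=v_0+jz/5$ with $v_0\in M_0$ and $j\in\bZ_5^\times$. As $(v,v)=-5/2$, the number $(v_0,v_0)$ is a unit. So $M_v\otimes\bZ_5$ contains the unimodular lattice $M_0\cap v_0^\perp$, which has corank one in it. Its discriminant group is therefore cyclic.
\end{proof}

\subsection{Lattices of signature \texorpdfstring{$(2,20)$}{(2,20)}}
By the global Torelli theorem, $\cM_{2d}^{(\gamma)}$ is an open subset of $\widetilde O^+(\Lambda_\Delta)\backslash\Omega_{\Lambda_\Delta}$ (see \cite{Deb,BBBF}), where
\[
\Lambda_\Delta=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus
\begin{cases}
\begin{pmatrix}-2&0\\0&-2d\end{pmatrix}&\text{if }\gamma=1,\\[3ex]
\begin{pmatrix}-2&-1\\-1&-\frac{d+1}2\end{pmatrix}&\text{if }\gamma=2.
\end{cases}
\]
This lattice satisfies \eqref{eq:star} and has discriminant $\Delta$. Let $g',g$ be the basis dual to the given basis of the last summand. In both cases $Q(g)=1/\Delta$. If $\gamma=1$, we also have $Q(g')=1/4$ and $(g,g')=0$.

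\begin{lemma}\label{lem:20}
For each triple $(\Delta,e,\xi)$ in Table~\ref{tab:vectors}, we have $Q(\xi)\equiv e/\Delta\pmod\bZ$. Let $v$ be the vector \eqref{eq:v} with $m=e/\Delta$, and let $\mu$ be its class. Then $M=(\Lambda_\Delta)_v$ satisfies the hypotheses of Proposition~\ref{prop:19}. Moreover $\nu(\mu)\ge2$, and $\nu(\mu)\ge4$ if $\Delta=32$.
\end{lemma}

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Delta$ & $19,23,24,27,28,31,32,43$ & $20$ & $35$ & $43$ & $40$ & $43$\\
\hline
$e$ & $25$ & $29$ & $29$ & $31$ & $34$ & $36$\\
\hline
$\xi$ & $5g$ & $3g$ & $8g$ & $17g$ & $g'+8g$ & $6g$\\
\hline
\end{tabular}
\medskip
\caption{The Heegner divisors used in dimension $20$}\label{tab:vectors}
\end{table}

\begin{proof}
The congruences are immediate, and $|A_M|=2e$ by Lemma~\ref{lem:restrict}(1). For $e=29,31$, the group $A_M$ has squarefree order, so it is cyclic. For $e=25$ it is cyclic by Lemma~\ref{lem:restrict}(2), because $5\nmid\Delta$.

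For $e=34,36$ we exhibit an element of $A_M$ with $q=125/4e$. Such an element has order $2e$, so this also shows that $A_M$ is cyclic. We use Lemma~\ref{lem:restrict}(1).
\begin{itemize}
\item If $(\Delta,e)=(40,34)$, then $(g,v)=-2/5$, so $Q(\bar g)=\frac1{40}-\frac4{85}=-\frac3{136}$. We take $7\bar g$, since $-3\cdot7^2\equiv125\pmod{136}$.
\item If $(\Delta,e)=(43,36)$, then $(u',v)=1$, so $Q(\bar u')=-\frac{43}{144}$. We take $11\bar u'$, since $-43\cdot11^2\equiv125\pmod{144}$.
\end{itemize}

In every case $q(2\mu)=4e/\Delta$ is not an integer, so $\mu\ne-\mu$. Finally, let $\Delta=32$. The classes $5g$ and $g'$ are orthogonal generators of the discriminant group, of orders $16$ and $2$, with $q=25/32$ and $q=1/4$. The classes $g'+7g$ and $g'+8g$ have the same properties. So the orbit of $\mu$ contains $\pm5g$ and $\pm(g'+7g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
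The implication $(1)\Rightarrow(2)$ is standard. If (3) fails, then either $\gamma=1$ and $d=9$ or $d\ge11$, or else $\gamma=2$ and $d=4t-1$ with $t=10$ or $t\ge12$. In these cases the Kodaira dimension is non-negative, by \cite[Theorem~4.1]{GHS10} and \cite[Theorem~1.1]{BBBF}. This gives $(2)\Rightarrow(3)$.

Assume (3). By Lemma~\ref{lem:uniruled}, it suffices to show that $s(\Lambda_\Delta)>20$. If $\Delta\le16$, Proposition~\ref{prop:recursion} with $k=0$ gives $s(\Lambda_\Delta)\ge82.8/4>20$.

In the other cases we apply Proposition~\ref{prop:recursion} to the vectors of Lemma~\ref{lem:20}. There is one vector for each $\Delta\ne43$, and there are three for $\Delta=43$. We take the bounds $\sigma_e$ of Proposition~\ref{prop:19}, and
\[
b=\frac{82.8}{\sqrt\Delta},\qquad \delta_e=\nu\,\frac{82.8}{\sqrt\Delta}\Big(\frac e\Delta\Big)^{10},
\]
where $\nu=4$ if $\Delta=32$ and $\nu=2$ otherwise. The resulting lower bound for $s(\Lambda_\Delta)$ exceeds $20$ exactly when
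\begin{equation}\label{eq:final}
b+\sum_e\delta_e(\sigma_e-20)>20.
\end{equation}
For fixed $e$ and $\nu$, the left-hand side is a decreasing function of $\Delta$. So the case $\Delta=31$ implies the cases $\Delta=19,23,24,27,28$, and the case $\Delta=35$ implies the case $\Delta=20$. The five remaining inequalities are checked in Table~\ref{tab:20}.
\end{proof}

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Delta$ & $b$ & $e$ & $\delta_e$ & $\sigma_e-20$ & left side of \eqref{eq:final}\\
\hline
$31$ & $14.87$ & $25$ & $3.46$ & $1.97$ & $21.68$\\
$32$ & $14.63$ & $25$ & $4.95$ & $1.97$ & $24.38$\\
$35$ & $13.99$ & $29$ & $4.26$ & $1.85$ & $21.87$\\
$40$ & $13.09$ & $34$ & $5.15$ & $1.61$ & $21.38$\\
$43$ & $12.62$ & $36,\ 31,\ 25$ & $4.27,\ 0.95,\ 0.11$ & $1.31,\ 1.71,\ 1.97$ & $20.05$\\
\hline
\end{tabular}
\medskip
\caption{Verification of \eqref{eq:final}}\label{tab:20}
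\end{table}

\begin{remark}
The condition on $q$ in Proposition~\ref{prop:19} cannot be dropped. For $\Delta=36$, the class $g'+5g$ gives a Heegner divisor with $e=34$, whose degree would be more than enough for \eqref{eq:final}. Its discriminant form is $x^2/136$, however, and $125$ is not a square modulo $136$. This agrees with the fact that $\cM_{18}^{(1)}$ is not uniruled, although $\cM_{20}^{(1)}$ is.
\end{remark}

\end{document}
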